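# Compiling quantamorphisms to logarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantamorphism is a unitary fold: it threads a quantum accumulator through a list, applying a gate to each item in turn. Its original compiler starts from an exponentially large matrix, and unfolding the recursion still leaves depth linear in the length $n$ of the list. This paper derives circuits of depth $O(\log n)$ and polynomial size.

The circuits are exact for every fold in which the items control the accumulator. They are exact for every control cascade, a class whose best general depth bound was linear in $n$. They are also exact, and of linear size, for all but a vanishing fraction of staircases of unrestricted gates. If a small error averaged over inputs is allowed, *every* quantamorphism with a one-qubit accumulator has logarithmic depth, as does almost every quantamorphism with a larger one.

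## 1 Introduction

A quantum program has to finish before its qubits decohere, so depth is among the first things a compiler should save. Neri, Barbosa and Oliveira [1] introduced *quantamorphisms* as a correct-by-construction recursion scheme for quantum programs. Their tool-chain tabulates the matrix of the whole fold and passes it to a synthesiser. The circuits they report are deep even for very short lists.

Classical programming met the same difficulty and overcame it. A fold with a finite accumulator looks sequential, but each part of the list can be processed in advance for every accumulator value that might reach it. Combining the resulting tables in a tree takes logarithmic depth [2].

This method copies the items, which is impossible for quantum data. Moore and Nilsson [3] conjectured that even a staircase of controlled one-qubit gates needs linear depth. Bene Watts, Chen, Helton and Slote [4] refuted the conjecture, and [5] extended the refutation to multicontrolled one-qubit gates. For general controlled gates on several qubits, however, the bounds of [4] remain linear in the number of gates. Qutrit controls and uncontrolled gates are listed there as open problems.

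## 2 Research questions

The parameter of a quantamorphism is an arbitrary unitary, so these open cases are the ones its compiler has to face. We ask:

1. Can folds built from quantum control be compiled exactly to logarithmic depth?
2. Does parallelisation need a control structure at all?

The table summarises the answers. In R1–R3 the gate may change from item to item.

| | Gates | Accuracy | Depth | Size |
|---|---|---|---|---|
| R1 | controlled by the items | exact | $O(\log n)$ | $n^{O(1)}$ |
| R2 | control cascades on $w$-qubit items | exact | $O(w+\log n)$ | $(n2^w)^{O(1)}$ |
| R3 | an explicit open set of gates; random gates, with high probability | exact | $O(\log n)$ | $O(n)$ |
| R4 | any fixed gate with a qubit accumulator or a qutrit control; almost any fixed gate otherwise | mean error $\varepsilon$ | $O(\log(n/\varepsilon))$ | $n^{O(1)}$ |

## 3 Quantamorphisms as cascades

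Let $A$ be a finite type of items and $B$ a finite type of accumulators, with $d=|B|$. We identify a type with the Hilbert space it spans and write $\mathcal M_A$ for the matrices on $A$. For a unitary $Q$ on $A\otimes B$, the quantamorphism of [1] is the following program in the vector-space monad:

```
⟨|Q|⟩ ([],  b) = return ([], b)
⟨|Q|⟩ (a:x, b) = do { (y,b') ← ⟨|Q|⟩ (x,b); (c,b'') ← Q (a,b'); return (c:y, b'') }
```

It preserves length. Number the items in the order visited, and call $Q_n\cdots Q_1$ a *cascade* when $Q_t$ acts on item $t$ and the accumulator. On lists of length $n$, $\langle\!|Q|\!\rangle$ is the cascade with every $Q_t=Q$.

If $A=B$ and $Q_t=\mathit{swap}\cdot G_t$, the cascade is, up to a permutation of wires, the *staircase* in which $G_t$ acts on wires $t$ and $t-1$.

**Cost model.** Circuits use arbitrary one- and two-qubit gates on any qubits, with ancillas initially $|0\rangle$. No uniformity is required. A circuit $C$ implements $U$ *exactly* if $C(\psi\otimes|0\rangle)=U\psi\otimes|0\rangle$ for all $\psi$. Its *mean error* is
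$$\Big(\mathbb E_x\,\big\|C(|x\rangle\otimes|0\rangle)-U|x\rangle\otimes|0\rangle\big\|^2\Big)^{1/2},$$
with $x$ uniform in any orthonormal basis of inputs. This is the Frobenius measure used for the optimistic circuits of [6].

*Shallow* means exact, of depth $O(\log n)$ and of size $n^{O(1)}$. Constants depend on $|A|$ and $d$, except in R2, where they are absolute. In statements about a single fixed gate they also depend on that gate.

We write $\|\cdot\|$ for the operator norm and put $\|O\|_2^2=\operatorname{tr}(O^\dagger O)/\dim$. The letter $P$ ranges over the $d^2$ Weyl (generalised Pauli) operators on $B$. They are orthonormal for $\|\cdot\|_2$ and generate a finite group.

## 4 Shallow circuits

Four standard devices will be used repeatedly.

**(T1) Classical computation.** Suppose $f$ has polynomially many outputs, each computed by a Boolean circuit of fan-in two and depth $O(\log n)$. Then $(x,y)\mapsto(x,y\oplus f(x))$ is shallow: unfold the circuits into formulas, copy the inputs, evaluate and uncompute. Examples are functions of $O(\log n)$ bits, iterated sums, and iterated products in a fixed finite group.

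**(T2) Routing and selection.** Qubits can be moved to distinct blank positions computed by (T1) from control bits. XOR the sources into the destinations, then the destinations into the sources.

Hence, given polynomially many shallow $U_i$ with common bounds, $\sum_i|i\rangle\langle i|\otimes U_i$ is shallow. Route the data to zone $i$, run all zones side by side, and route back. Each gate is controlled by its own copy of its zone's selection bit.

**(T3) Linear combination [7].** If $\sum_l|c_l|\le\nu$, there are unit vectors $\alpha,\beta$ with $\bar\beta_l\alpha_l=c_l/\nu$. Take both moduli to be $\sqrt{|c_l|/\nu}$, and put the remaining norms on two different extra coordinates. Prepare $\alpha$, apply $U_l$ under the control of $l$, and unprepare $\beta$. The ancilla-zero block of this circuit is $\nu^{-1}\sum_l c_lU_l$.

**(T4) Oblivious amplification [8].** Suppose $\Pi' C\Pi=\frac12U$, where $\Pi,\Pi'$ are projectors and $U^\dagger U=\Pi$. Expanding gives
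$$-C(2\Pi-1)C^\dagger(2\Pi'-1)C\,\Pi=U.$$
Any known amplitude in $[\frac12,1]$ can be lowered to $\frac12$ with one more ancilla. Our projectors only test that ancillas are zero and codes are valid, so the reflections have logarithmic depth and linear size.

We also import two theorems.

* **(K1)** [4, Theorem 1.1] Consider a staircase on $m$ qubits in which each qubit selects which of two one-qubit unitaries acts on the next. It has an exact ancilla-free circuit of depth $O(\log m)$, with an absolute constant.
* **(K2)** [9, Theorem 1.1 and the remark after it] Every $w$-qubit unitary has an exact circuit of depth $O(w)$ with $2^{O(w)}$ ancillas.

(K2) is needed only when items grow with $n$.

## 5 Items in control

Call $Q$ *item-controlled* if
$$Q=\sum_a|f_a\rangle\langle e_a|\otimes g_a$$
for orthonormal bases $(e_a),(f_a)$ and unitaries $g_a$. The gates behind the reversible folds of [1] have this form. So do its quantum conditionals and its examples *cnot* and *bell*.

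After local changes of basis, the task is to apply $g_n\cdots g_1$ to the accumulator, where $g_t$ is determined by the basis value of item $t$. These matrices may generate an infinite group, so we first approximate their products and then remove the error.

Appendix A uses on-line arithmetic [10] to compute, within (T1), codes of $O(\log n)$ bits for unitaries $h_t$ such that
$$\|h_t-g_t\cdots g_1\|\le\frac1{4dn},\qquad h_0=1. \tag{1}$$
Put $\rho_t=h_t^\dagger g_th_{t-1}$. Then
$$g_n\cdots g_1=h_n\,\rho_n\cdots\rho_1,\qquad \|\rho_t-1\|\le\frac1{2dn}.$$
Expand $\rho_t=\sum_Pc_{t,P}P$. Cauchy–Schwarz on the $d^2$ coefficients of $\rho_t-1$ gives
$$\sum_P|c_{t,P}|\le\nu:=1+\frac1{2n},\qquad \nu^n<2. \tag{2}$$

The coefficients $c_{t,P}$ depend on $O(\log n)$ bits. By (T2), the $n$ vectors of (T3) can therefore be prepared in parallel. They hold labels $P_1,\dots,P_n$, whose product lies in a finite group.

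Compute $P_n\cdots P_1$ by (T1), apply it to the accumulator, and uncompute it. Then unprepare the labels, apply $h_n$ by (T2), and uncompute the codes. The ancilla-zero block is $\nu^{-n}$ times the cascade, so (T4) applies.

> **R1.** *Every cascade of item-controlled gates is shallow.*

## 6 The accumulator in control

Now let a one-bit accumulator choose how each item is read. Item $t$ carries two Hermitian involutions $M_{t,0},M_{t,1}$, which need not commute. Put $p_t(i|j)=\frac12(1+(-1)^iM_{t,j})$. The *history isometry* performs these adaptive measurements coherently:
$$\mathcal H(\psi\otimes|j_0\rangle)=\sum_{j_1,\dots,j_n}\Big(\bigotimes_tp_t(j_t|j_{t-1})\Big)\psi\otimes|j_0\cdots j_n\rangle .$$
We show in four steps that $\mathcal H$ is shallow. Write
$$R_j(\theta)=\cos\theta\,X+(-1)^j\sin\theta\,Z .$$

**One known angle.** Suppose all items are qubits and $M_{t,j}=R_j(\phi)$. Choose unitaries $v_j$ with $v_j^\dagger Zv_j=R_j(\phi)$, and run their staircase by (K1). Its output bits are the history. Copy them, then apply every $v_{j_{t-1}}^\dagger$ in parallel under the control of the copies. This implements $\mathcal H$.

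**Angles in superposition.** By Jordan's lemma, a general item splits orthogonally into subspaces of dimension at most two, invariant under both involutions.

On an irreducible plane the involutions are $R_0(\theta),R_1(\theta)$ in a suitable basis, with $0<\theta<\pi/2$. A line on which they agree embeds in a qubit as an eigenspace of $X$, with $\theta=0$. A line on which they differ embeds as an eigenspace of $Z$, with $\theta=\pi/2$.

A local isometry, undone at the end, thus turns each item into a label and a qubit. The label is left unchanged and determines an angle $\theta_t$. There are exponentially many sequences of angles, so (T2) cannot select among the corresponding circuits. We reduce them all to a single angle.

**Subdivision.** Fix $s=\sin\phi$ with $0<\phi<\pi/2$. Suppose for now that $\sin\theta_t=s^{k_t}$ for integers $1\le k_t\le n^{O(1)}$. We replace an item with $\sin\theta=s^k$ by $k$ qubits of angle $\phi$. On these qubits define
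$$\bar Z=Z_1\cdots Z_k,\qquad \bar X=\sum_{u=1}^k\xi_u\,X_uZ_{u+1}\cdots Z_k,\qquad \xi_u=\frac{s^{k-u}\cos\phi}{\cos\theta}.$$
The $k+1$ Pauli strings here anticommute pairwise, and $\sum_u\xi_u^2=1$. So $\bar X$ and $\bar Z$ are anticommuting involutions. The isometry
$$J|0\rangle=|0^k\rangle,\qquad J|1\rangle=\bar X|0^k\rangle=\sum_u\xi_u|0^{u-1}10^{k-u}\rangle$$
satisfies $\bar XJ=JX$ and $\bar ZJ=JZ$. It is implemented by a binary tree of two-qubit gates, each fixing $|00\rangle$ and splitting $|10\rangle$ between $|10\rangle$ and $|01\rangle$.

Let $O_k(j)$ be the $\pm1$ observable giving the last history bit of the $k$ qubits when they are entered with bit $j$. Summing over that last bit gives
$$O_k(j)=\cos\phi\,X_k+s\,O_{k-1}(j)Z_k,\qquad O_0(j)=(-1)^j .$$
Hence
$$O_k(j)=\cos\theta\,\bar X+(-1)^j\sin\theta\,\bar Z,\qquad O_k(j)\,J=J\,R_j(\theta). \tag{3}$$

The circuit is as follows.

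1. Expand each item by $J$, selected by its label.
2. Concatenate the groups, using prefix sums of the $k_t$ and (T2).
3. Run the one-angle history isometry of length $\sum_tk_t$, selected by (T2). Route each group back together with its history bits.
4. Erase all history bits of each group except the last. To do so, run that group's own history isometry on a copy of its entry bit, XOR the result into the bits to be erased, and undo the run.
5. Undo $J$ and the classical computations.

In step 4 the second run reproduces the recorded bits, because it repeats the same projective measurements. After erasure, the projectors with entry bit $j$ and last bit $i$ add up to $\frac12(1+(-1)^iO_k(j))$. By (3), this acts on the range of $J$ as $p_t(i|j)$. Every step is shallow.

**Rounding.** Take $s=1-1/(4n^2)$ and $1\le k\le\lceil4n^2\ln(4n^2)\rceil$. Each point of $[0,1]$ is within $1/(4n^2)$ of some $s^k$. Since $|\arcsin x-\arcsin y|\le\frac\pi2\sqrt{|x-y|}$ on $[0,1]$, every angle can be written $\theta=\tilde\theta+\delta$, with $\sin\tilde\theta=s^k$ and $|\delta|\le1/n$.

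Put $r_j=\exp(\mathrm i(-1)^j\delta Y/2)$, so that $R_j(\theta)=r_jR_j(\tilde\theta)r_j^\dagger$. Expanding $r_j^\dagger$ expresses the true projectors through the rounded ones:
$$p(i|j)=\sum_{l=0}^1c_l\,(-1)^{jl}\,r_j\,\tilde p(i|j)\,Y^l,\qquad c_0=\cos\tfrac\delta2,\quad c_1=-\mathrm i\sin\tfrac\delta2 .$$
Here $|c_0|+|c_1|\le\nu$, with $\nu$ as in (2).

The factor $Y^l$ does not depend on the history, so it can be applied before the rounded isometry. The factor $(-1)^{jl}r_j$ is applied afterwards, when $j$ is available. One use of (T3) per item gives $\nu^{-n}\mathcal H$, and (T4) gives $\mathcal H$.

For $w$-qubit items, the labels have $O(w)$ bits and (K2) handles the local operations. The bounds then hold with $n2^w$ in place of $n$.

**Control cascades.** A *control cascade* [4] applies a unitary $u_{t,j}$ to item $t$, where $j$ is the last qubit of the already processed item $t-1$. An initial qubit supplies $j_0$.

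Take $M_{t,j}=u_{t,j}^\dagger Z_{\rm last}u_{t,j}$. Run $\mathcal H$, then apply all the $u_{t,j_{t-1}}$ in parallel. The last qubit of item $t$ now equals $j_t$, and one layer of CNOTs erases $j_1,\dots,j_n$.

> **R2.** *Every control cascade of $n$ items of $w$ qubits has an exact circuit of depth $O(w+\log n)$ and size $(n2^w)^{O(1)}$.*

**Parity gates.** Section 8 needs a variant. For $d=2$, call $Q$ a *parity gate* if $Q(1\otimes Z)Q^\dagger=M\otimes Z$ for some $M$, necessarily a Hermitian involution.

Let $\Pi_l=\frac12(1+(-1)^lM)$ and $C=\sum_l\Pi_l\otimes X^l$. Then $C^\dagger Q$ commutes with $1\otimes Z$, so it equals $\sum_ju_j\otimes|j\rangle\langle j|$ for unitaries $u_j$. Thus
$$Q=\sum_{i,j}\Pi_{i\oplus j}\,u_j\otimes|i\rangle\langle j| .$$
Run $\mathcal H$ with $M_{t,j}=(-1)^ju_j^\dagger Mu_j$, and apply the $u_{j_{t-1}}$. In an eigenbasis of $M$, item $t$ now displays $j_t\oplus j_{t-1}$. So (T1) erases $j_0,\dots,j_{n-1}$ using $j_n$ and suffix parities. Cascades of a parity gate are therefore shallow.

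## 7 Giving up control

For a gate or cascade $W$, define
$$\Phi_W(y)=W^\dagger(1\otimes y)W,\qquad y\in\mathcal M_B .$$
This expresses an observable of the final accumulator in terms of the inputs. Write $O\sim O'$ when $O-O'$ has the form $O''\otimes1_B$.

Say that $Q$ has *rate* $\kappa\in[0,1]$ if there is a unital completely positive map $\Psi:\mathcal M_B\to\mathcal M_A\otimes\mathcal M_B$ with
$$\Phi_Q(y)\sim\kappa\,\Psi(y)\quad\text{for all }y. \tag{4}$$
Every gate has rate 1. A smaller rate certifies forgetfulness in the sense of [11], in the manner of a Doeblin coefficient [12].

Unital maps fix operators of the form $O''\otimes1_B$, so rates multiply along a cascade. Stinespring's theorem gives $\Psi(y)=\langle0|V^\dagger yV|0\rangle$ for a unitary $V$ with a $d^2$-dimensional ancilla. For a cascade, $V$ is the cascade of these dilations.

**Blocks.** Cut the list into $m$ blocks of lengths between $L$ and $2L$. (If $n<L$, run it sequentially.) Give block $r$ its own accumulator register $B_r$ and call its cascade $W_r$. Let
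$$S_r=\frac1d\sum_PP\otimes P^\dagger \tag{5}$$
be the swap of $B_r$ and $B_{r+1}$. Then
$$\hat U=W_mS_{m-1}\cdots W_2S_1W_1$$
is the required cascade on $B_1$, followed by a fixed permutation of the $B_r$ that can be undone in constant depth. By (5), with $P_0=P_m=1$,
$$\hat U=d^{1-m}\sum_{P_1,\dots,P_{m-1}}\ \bigotimes_rP_rW_rP_{r-1}^\dagger. \tag{6}$$

**Output before input.** Each factor of (6) has the form $yWx$. Here $x$ belongs to the swap that delivers the accumulator, and $y$ to the swap that collects it. We want every second block to perform $y$ first. For a block of rate $\kappa$:

$$
\begin{aligned}
&yWx\\
=\;&\quad\{\text{ definition of }\Phi_W\ \}\\
&Wx\,\Phi_W(y)+W\,[\Phi_W(y),x]\\
=\;&\quad\{\text{ (4); }x\text{ commutes with every }O''\otimes1_B\ \}\\
&Wx\,\Phi_W(y)-\kappa\,Wx\,\Psi(y)+\kappa\,W\,\Psi(y)\,x .
\end{aligned}
$$

In the first two terms $y$ already acts first. The third can be reordered by postselected teleportation. Let $D$ prepare a maximally entangled pair on fresh $d$-dimensional registers $H,H'$, and let $S$ swap $H$ with the block's accumulator. Then $\langle0|D^\dagger S\,y_HD|0\rangle=y/d$. This gives three branches:

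| weight | $F_1$ | $F_2$ | $F_3$ | ancilla-zero block of $F_3\,x\,F_2\,y\,F_1$ |
|---|---|---|---|---|
| $1$ | $W$ | $W^\dagger$ | $W$ | $Wx\,\Phi_W(y)$ |
| $\kappa$ | $V$ | $V^\dagger$ | $-W$ | $-Wx\,\Psi(y)$ |
| $d\kappa$ | $SD$ | $S$ | $WV^\dagger D^\dagger SV$ | $d^{-1}W\,\Psi(y)\,x$ |

Combine them by (T3), putting the preparation into $F_1$ and the unpreparation into $F_3$. We obtain circuits of $O(L)$ gates such that, for all $x$ and $y$,
$$\langle0|F_3\,x\,F_2\,y\,F_1|0\rangle=\frac{yWx}{1+(d+1)\kappa}. \tag{7}$$

Now run five parallel stages:

1. $F_1$ on the even blocks;
2. $S_r$ for even $r$;
3. $F_2$ on the even blocks and $W_r$ on the odd blocks;
4. $S_r$ for odd $r$;
5. $F_3$ on the even blocks.

Expand the swaps by (5) and compare with (6), using (7). The ancilla-zero block is
$$\hat U\Big/\prod_{r\text{ even}}\big(1+(d+1)\kappa_r\big).$$
If every block has rate $\kappa_r\le1/((d+1)n)$, the denominator is at most $e^{1/2}<2$, and (T4) applies.

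> **R3.** *If every $L$ consecutive gates have rates whose product is at most $1/((d+1)n)$, the cascade has an exact circuit of depth $O(L+\log n)$ and size $O(n)$.*

**Dominant gates.** Let $A=B$ and $Q=\mathit{swap}\cdot G$. Suppose
$$G=\sum_{l\ge0}q_l\,f_l\otimes g_l,\qquad \Delta:=q_0-\sum_{l\ge1}q_l>0,$$
with $f_l,g_l$ unitary and $q_l\ge0$. Appendix B shows that $Q$ has rate $1-\Delta^2$. For two qubits, the canonical decomposition [13] gives such an expansion whose $q_l$ are the normalised operator-Schmidt coefficients.

> **R3a.** *Suppose that, in each gate of a two-qubit staircase, the largest normalised operator-Schmidt coefficient exceeds the sum of the other three by at least $\Delta>0$. Then the staircase has an exact circuit of depth $O(\Delta^{-2}\log n)$ and size $O(n)$.*

**Random gates.** For any $d$, suppose $\|G-1\|\le1/(2d^2)$. Cauchy–Schwarz on the $d^4$ Weyl coefficients of $G-1$ gives $\Delta\ge\frac12$, and hence a rate of at most $\frac34$.

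Let the gates be independent, each lying in this neighbourhood with probability at least $\mu>0$. By Chernoff's bound, a window of $L$ gates contains fewer than $\mu L/2$ such gates with probability at most $e^{-\mu L/8}$. Otherwise its rate is at most $(3/4)^{\mu L/2}\le e^{-\mu L/8}$. Take $L=\lceil(8/\mu)\ln((d+1)n/\zeta)\rceil$ and apply a union bound over the windows.

> **R3b.** *With probability at least $1-\zeta$, a staircase of $n$ independent Haar-random two-qudit gates has an exact circuit of depth $O(\log(n/\zeta))$ and size $O(n)$. The same holds for qudit-controlled gates with independent Haar-random branches.*

The probability concerns only the choice of gates. The circuit is correct on every input.

## 8 Arbitrary gates

Fix a gate $Q$ and let $\Phi^{(\ell)}$ be the map $\Phi_W$ of its $\ell$-fold cascade. Put $E(O)=d^{-1}\operatorname{tr}_B(O)\otimes1_B$. For the norm $\|\cdot\|_2$, the map $E$ is an orthogonal projection and $\Phi^{(\ell)}$ is an isometry.

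Let $\mathcal K_\ell=\ker E\Phi^{(\ell)}$. Then $\mathcal K_0$ consists of the traceless matrices, and
$$\mathcal K_{\ell+1}=\{y:\Phi_Q(y)\in\mathcal M_A\otimes\mathcal K_\ell\}.$$
Since $\Phi_Q$ preserves the normalised trace, $\mathcal K_1\subseteq\mathcal K_0$. The sequence therefore decreases, and it is constant from $\ell=d^2$ on.

Call its limit $\mathcal K$ the *core* of $Q$. The core is closed under adjoints, and it is the largest traceless subspace satisfying
$$\Phi_Q(\mathcal K)\subseteq\mathcal M_A\otimes\mathcal K. \tag{8}$$

**Zero core.** Suppose $\mathcal K=0$ and put $\ell=d^2$. Then $\|E\Phi^{(\ell)}(y)\|_2^2\ge\gamma\|y\|_2^2$ for some $\gamma\in(0,1)$. Expansion in an orthonormal basis extends this inequality to operators $O$ that also act on later items. As $\Phi^{(\ell)}$ fixes $E(O)$, Pythagoras gives
$$\|(1-E)\Phi^{(\ell)}(O)\|_2^2\le(1-\gamma)\,\|(1-E)O\|_2^2 .$$
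Further gates never increase this norm. So every block of length at least $L$ satisfies
$$\|(1-E)\Phi_{W_r}(P)\|_2\le\lambda:=(1-\gamma)^{\lfloor L/d^2\rfloor/2}.$$

Put $\Sigma_r=W_r^\dagger S_rW_r$, so that $\hat U=(\bigotimes_rW_r)\,\Sigma_{m-1}\cdots\Sigma_1$. Non-adjacent $\Sigma_r$ have disjoint supports. For adjacent ones, (5) gives
$$\|[\Sigma_r,\Sigma_{r-1}]\|_2\le\frac1{d^2}\sum_{P,P'}\|[\Phi_{W_r}(P),P'^\dagger]\|_2\le2d^2\lambda .$$
Moving each even factor to the right of all odd ones costs one such commutator. Hence
$$\Big\|\hat U-\Big(\bigotimes_rW_r\Big)\prod_{r\text{ odd}}\Sigma_r\prod_{r\text{ even}}\Sigma_r\Big\|_2\le nd^2\lambda. \tag{9}$$

The second circuit has depth $O(L)$ and size $O(n)$. Start $B_2,\dots,B_m$ as halves of maximally entangled pairs, and unprepare the pairs at the end. The mean error is then exactly the left side of (9). It is at most $\varepsilon$ for a suitable $L=O(\log(n/\varepsilon))$.

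**The cores of a qubit.** Let $d=2$. The core is spanned by traceless Hermitian matrices. After a change of accumulator basis, only three nonzero cases remain.

* $\mathcal K=\operatorname{span}(Z)$. By (8), $Q^\dagger$ is a parity gate. The cascade of $Q$ is the inverse of a cascade of $Q^\dagger$, so it is shallow.
* $\mathcal K=\operatorname{span}(X,Y)$. By (8), $\Phi_Q(X)$ and $\Phi_Q(Y)$ anticommute with $1\otimes Z$. So $Q(1\otimes Z)Q^\dagger$ anticommutes with $1\otimes X$ and $1\otimes Y$, and must have the form $M\otimes Z$. Thus $Q$ is a parity gate.
* $\mathcal K=\operatorname{span}(X,Y,Z)$. Appendix C shows that $Q$ is item-controlled, so R1 applies.

The gates that escape the approximation are therefore all compiled exactly by Sections 5 and 6. Appendix D carries out the same analysis for control cascades linked by a qutrit. Appendix E shows that the core vanishes almost everywhere.

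> **R4.** *For every finite $A$ and every unitary $Q$ on $A\otimes\mathbb C^2$, the quantamorphism $\langle\!|Q|\!\rangle$ on lists of length $n$ has a circuit of depth $O(\log(n/\varepsilon))$, size $n^{O(1)}$ and mean error at most $\varepsilon$. The same holds for every qutrit-controlled cascade of a fixed gate. For any $|A|,d\ge2$ it holds, with size $O(n)$, for all $Q$ outside a real algebraic set of Haar measure zero.*

## 9 Implementation

**Lengths in superposition.** Store a list of length at most $n$ as its length and a padded array. Then (T2) selects the circuit for the actual length. The depth bounds, exactness, the mean error at each length and polynomial size are all retained.

This also covers the version of the quantamorphism that threads its accumulator through a tree or another traversable type. A lawful traversal preserves the shape and visits the items in an order determined by that shape [14]. Store the shape beside the list of items in that order, and the circuit is unchanged.

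**Optimality.** The final accumulator of $\langle\!|\mathit{cnot}|\!\rangle$ is the parity of $n+1$ input bits. In depth below $\log_2(n+1)$, some input lies outside its light cone. That output bit is then wrong with probability $\frac12$ on a random basis input, so the mean error is at least $1/\sqrt2$. The logarithm in R1 and R4 therefore cannot be improved in general. The CNOT staircase shows the same for R2.

## 10 Conclusions

The recursion of a quantamorphism fixes the order of its gates, but a wide range of parameters can be compiled without following that order. Relative to [1], the exponential matrix is no longer needed and the depth becomes logarithmic.

The closest results are those of [4, 5]. For general control cascades, [4] obtains depth $O(4^w+nw)$ exactly and $O(4^w+n\log\log(n/\varepsilon))$ approximately. Its logarithmic-depth theorem for one-qubit targets needs no ancillas, whereas our circuits do. Other methods do not give the bounds proved here:

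* Generic flattening [9, 15] has exponential width on a cascade of length $n$.
* The circuits of [16] for matrix-product unitaries have polynomial depth.
* Logarithmic-depth preparation of matrix-product states [17] concerns a single known input.
* The compiler of [18] treats programs that already run in polylogarithmic time.

The present work adds the following:

* **Item control:** exact logarithmic depth, even when the accumulator is acted on by an infinite group (Section 5).
* **Control cascades:** the dependence on $n$ falls from linear to logarithmic, with no error (Section 6).
* **Uncontrolled and qudit-controlled gates:** exact logarithmic depth and linear size for an open set of gates and for random staircases (Section 7).
* **All qubit accumulators:** logarithmic depth for every fixed gate, up to mean error (Section 8).

Several ingredients are borrowed. Subdivision runs the merging identity of [4] in reverse, with Jordan's lemma in the role of their cosine-sine decomposition. Amplification makes an approximate circuit exact in [9], and joins tensor-network segments in [16]. The forward–backward–forward pattern appears in [19], and reordering blocks at small Frobenius cost appears in [6]. Generic decay along a light ray is studied in [20]. The commutativity facts in Appendices C and D are known from the theory of quantum automorphism groups [21, 22].

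## 11 Future work

The open problems of [4] are not settled here for every gate in the worst case. R4 bounds the mean error, and its constant depends on the gate.

Rates alone cannot close this gap. For $|A|=3$ and $d=2$, the projector $\Phi^{(\ell)}(|0\rangle\langle0|)$ has odd rank $3^\ell$. Every eigenvalue of an operator $O\otimes1_B$ has even multiplicity. By Weyl's inequality, the projector stays at distance at least $\frac12$ from all such operators, so no block has rate below 1.

The results are also asymptotic. They assume unrestricted connectivity and continuous gates, and the polynomials in R1 and R2 are large. No experiments were performed. Reducing these costs is the next step towards hardware.

## Appendix

### A. Computing the approximations (1)

For each $j\ge0$, fix a maximal $2^{-j}$-separated set $\mathcal N_j\subseteq U(d)$. A *name* of $g$ is a sequence $z_j\in\mathcal N_j$ with $\|z_j-g\|\le2^{1-j}$.

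Consecutive terms satisfy $\|z_j-z_{j-1}\|\le6\cdot2^{-j}$. A volume bound in real dimension $2d^2$ leaves at most $13^{2d^2}$ choices for $z_j$ given $z_{j-1}$, and likewise for $z_0$. A name is thus a string of constant-size digits, and digits $0,\dots,j$ determine $z_j$.

Given names $z,z'$ of $g,g'$, let $z''_j$ be a nearest point of $\mathcal N_j$ to $z_{j+2}z'_{j+2}$, with ties broken by a fixed rule. Then
$$\|z''_j-gg'\|\le2^{-j}+2\cdot2^{-j-1}=2^{1-j}.$$
So $z''$ names $gg'$, and its digit $j$ depends only on input digits $0,\dots,j+2$.

Implement this dependence by nested multiplexers, with the latest pair of digits nearest the output. Input digit $i$ passes through at most $j+3-i$ multiplexers, each of some constant depth $c$.

Now multiply $g_t\cdots g_1$ in a balanced tree. Each leaf digit is a function of one item, so we may take its depth to be at most $c$. By induction, digit $j$ at height $k$ has depth at most $c(j+3k+1)$, because
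$$c\big(i+3(k-1)+1\big)+c(j+3-i)=c(j+3k+1).$$
Taking $k\le\lceil\log_2n\rceil$ and $j=\lceil\log_2(8dn)\rceil$ gives (1) in depth $O(\log n)$. ∎

### B. Rate of a dominant gate

We have $\Phi_Q(y)=\sum_{k,l}q_kq_l\,f_k^\dagger yf_l\otimes g_k^\dagger g_l$. Define
$$\Gamma=qq^T-\Delta\operatorname{diag}(q_0,-q_1,-q_2,\dots),\qquad \Psi'(y)=\sum_{k,l}\Gamma_{kl}\,f_k^\dagger yf_l\otimes g_k^\dagger g_l .$$
Only diagonal terms have changed, and $g_l^\dagger g_l=1$. So $\Psi'(y)\sim\Phi_Q(y)$ and $\Psi'(1)=1-\Delta^2$.

For a vector $x$, put $\tau=\sum_lq_lx_l$. Apply Cauchy–Schwarz to $q_0x_0=\tau-\sum_{l\ge1}q_lx_l$, using $\Delta+\sum_{l\ge1}q_l=q_0$:
$$q_0^2|x_0|^2\le q_0\Big(\frac{|\tau|^2}\Delta+\sum_{l\ge1}q_l|x_l|^2\Big).$$
This says $x^\dagger\Gamma x\ge0$, so $\Psi'$ is completely positive. Take $\Psi=\Psi'/(1-\Delta^2)$. If $\Delta=1$, then $\Psi'=0$ and any $\Psi$ will do. ∎

### C. A full qubit core forces item control

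Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Put
$$t(x,y)=\tfrac12\operatorname{tr}_B\big((1\otimes x)\Phi_Q(y)\big),\qquad T_{ij}=t(\sigma_i,\sigma_j).$$
The hypothesis gives $t(1,y)=\frac12\operatorname{tr}y$. Hence $\Phi_Q(\sigma_j)=\sum_iT_{ij}\otimes\sigma_i$, with each $T_{ij}$ Hermitian.

For real $v$, the operator $\Phi_Q(v\cdot\sigma)^2$ is scalar. Its Pauli components give $[\sum_jv_jT_{ij},\sum_lv_lT_{kl}]=0$. By polarisation,
$$[T_{ij},T_{kl}]+[T_{il},T_{kj}]=0. \tag{10}$$

Write $Q=\sum Q_{ij}\otimes|i\rangle\langle j|$ and let $Q'=\sum Q_{ji}\otimes|i\rangle\langle j|$. Directly,
$$2\,t(|l\rangle\langle j|,|i\rangle\langle k|)=Q_{ij}^\dagger Q_{kl}.$$
The hypothesis therefore reads $\sum_jQ_{ij}^\dagger Q_{kj}=\delta_{ik}$, so $Q'$ is unitary.

The same formula shows that the map $t'$ of $Q'$ is $t'(x,y)=t(y^T,x^T)$. In particular $t'(1,y)=\frac12\operatorname{tr}y$, so (10) holds for $Q'$. As $\sigma_i^T=\pm\sigma_i$, it becomes
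$$[T_{ij},T_{kl}]+[T_{kj},T_{il}]=0 .$$
Adding this to (10) shows that all the $T_{ij}$ commute.

In a joint eigenbasis $(e_a)$, the map $\Phi_Q$ is a direct sum of unital $*$-endomorphisms of $\mathcal M_B$. Each has the form $y\mapsto g_a^\dagger yg_a$. Thus $Q\,(\sum_a|e_a\rangle\langle e_a|\otimes g_a)^\dagger$ commutes with $1\otimes\mathcal M_B$, and so acts on the item alone. ∎

### D. Qutrit control

Here $Q$ applies $u_j$ to the item when the accumulator is $j\in\{0,1,2\}$, and then swaps the accumulator with the item's last qutrit. Let $\mathcal D$ be the diagonal matrices. Then $\Phi_Q(\mathcal M_B)\subseteq\mathcal M_A\otimes\mathcal D$, and
$$\Phi_Q(|i\rangle\langle i|)=\sum_jp_{ij}\otimes|j\rangle\langle j|,\qquad p_{ij}=u_j^\dagger|i\rangle\langle i|_{\rm last}u_j .$$
A zero core is covered by (9). Otherwise $\mathcal K'=\mathcal K\cap\mathcal D$ is nonzero, because $\Phi_Q$ is injective and maps $\mathcal K$ into $\mathcal M_A\otimes\mathcal K'$.

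*Case $\dim\mathcal K'=2$.* The projectors $p_{ij}$ sum to 1 along rows as well as columns, so distinct entries in a row or column are orthogonal. Then $p_{00}p_{11}p_{02}=p_{00}(1-p_{10}-p_{12})p_{02}=0$, and
$$p_{00}p_{11}=p_{00}p_{11}(p_{00}+p_{01}+p_{02})=p_{00}p_{11}p_{00}$$
is Hermitian. By symmetry, all entries commute.

In a joint eigenbasis, each item specifies a permutation $j\mapsto i$. Compute the history by (T1), apply the $u_{j_{t-1}}$ in parallel, and erase the history using the last qutrits, as in R2.

*Case $\mathcal K'=\mathbb Cy$, with $y$ Hermitian.* Here $\Phi_Q(y)=M\otimes y$. Both norms are preserved, so $\|M\|=\|M\|_2=1$ and $M^2=1$. Hence $\Phi_Q(y^2)=1\otimes y^2$. By maximality of the core, the traceless part of $y^2$ is a multiple of $y$.

So $y$ has only two eigenvalues and, up to order and scale, equals $\operatorname{diag}(1,1,-2)$. The multiple is then nonzero, giving $\Phi_Q(y)=1\otimes y$. Thus $Q$ is a direct sum of gates with accumulators of dimensions two and one. The qubit case and (T2) finish the construction. ∎

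### E. Almost every core vanishes

Define linear maps $T_{aa'}$ on the traceless matrices by
$$(1-E)\Phi_Q(y)=\sum_{a,a'}|a\rangle\langle a'|\otimes T_{aa'}(y).$$
By (8), they preserve the core. A nonzero core therefore implies one of two conditions:

1. the $T_{aa'}$ fail to generate all linear maps on the traceless matrices;
2. $E\Phi_Q$ vanishes on all traceless matrices.

Both are polynomial conditions on the real and imaginary parts of $Q$. The first says that words of length at most $d^4$ fail to span. The unitary group is a connected real-analytic manifold, so each condition defines a null set as soon as one gate violates it.

For the first, take an item-controlled gate whose $g_0,g_1$ generate a dense subgroup of $SU(d)$. Its action on the traceless matrices is irreducible, so Burnside's theorem applies.

For the second, take the permutation exchanging $|0,1\rangle$ with $|1,0\rangle$. Then $\operatorname{tr}_B\Phi_Q(|0\rangle\langle0|)$ has diagonal entries 2 and 0 at $a=0$ and $a=1$, so it is not scalar. ∎
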